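\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem*{Remarks}{Remarks}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Riesz Product Proof of the Analytic Menshov Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozma and Olevski\v\i{} showed that any measurable function on the circle
is the sum, in measure, of a trigonometric series with positive
frequencies. We give a short proof, in which the remainder is repeatedly
multiplied by explicit outer functions close to $1$. The same construction
gives convergence in $L^p$ on large compacts, the sharp decrease of the
coefficients, and the case of infinite values.
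\end{abstract}
\maketitle

\section{The Representation Theorem}

Let $\mm$ be the normalized Lebesgue measure on $\TT=\RR/2\pi\ZZ$, and let
$L^0(\TT)$ consist of all measurable complex functions on $\TT$. By a
classical theorem of Menshov, see [1, chap.~XV], each of them is the sum of
a trigonometric series converging almost everywhere (a.e.). The
Lusin--Privalov theorem shows that the negative frequencies cannot be
dropped here. Kozma and Olevski\v\i{} found that for convergence in measure
they can.

\begin{thm}\label{measure}
For any $f\in L^0(\TT)$ there are $c_k\in\CC$ such that
\begin{equation}\label{series}
f(t)=\sum_{k>0}c_ke^{ikt}
\end{equation}
in the sense of convergence in measure.
\end{thm}

This was announced in [2] and proved in [3]; the subject is surveyed in
[4]. They obtained more, namely asymptotic convergence in the sense of
Talalyan [5]:

\begin{thm}\label{strong}
For any $f\in L^0(\TT)$ there are $c_k\in\CC$ and compact sets
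$K_n\subset\TT$ with $\mm(K_n)\to1$ such that the series in
\emph{(\ref{series})} converges to $f$ in every $L^2(K_n)$.
\end{thm}

The original proof, the only one we know of, follows Menshov's scheme in the
form described in [3, sect.~2]. Each step removes almost all of the current
remainder. This needs an auxiliary polynomial close to $1$, with small
coefficients and controlled partial sums, which is assembled in a separate
construction from localized pieces with disjoint spectra. The control must
then be carried over to products involving that polynomial.

We remove only a small fraction $\delta_j$ of the remainder at step $j$.
An outer function does this outside a set whose measure $\epsilon_j$ is
much smaller than $\delta_j$, so one can have $\sum\epsilon_j<\infty$ and
$\sum\delta_j=\infty$. Then almost every point is exceptional only finitely
often, and the remainder there tends to zero. The polynomials subtracted
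tend to zero in $L^2$ of the \emph{whole} circle, so their partial sums are
handled by Bessel's inequality. The partition of the circle, the auxiliary
polynomial and the estimates of partial sums of products all disappear.

Several ingredients come from earlier work. The outer function associated
with a real function of mean zero is used in [3, lemma~2.2] to approximate
$1$ in measure. Products $H(t)Q(nt)$ are a standard way to move a spectrum,
see [3, sect.~2.2] and K\"orner [6]. Multiplication of the remainder by the
factors of a Riesz product occurs in [3, sects.~3.4 and 5], where it is
combined with Menshov's scheme to treat sparse spectra. The interplay of the
two sums above resembles Khrushchev's use, in simultaneous approximation
[7], of sets violating the Beurling--Carleson condition.

Theorems \ref{measure} and \ref{strong} are proved in sections 2 and 3.
Section 4 contains the refinements which accompany them in [2].

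\section{The Factors}

\begin{lem*}
Let $a>0$ and let $I\subset\TT$ be an arc of measure $\epsilon$. There is a
function $q$ with spectrum in $\ZZ^+=\{1,2,\ldots\}$ such that
\[
|1-q|=e^{-a\epsilon}\ \text{ outside } I,\qquad
\|q\|_2\le e^a\sqrt{\epsilon},\qquad \|q\|_\infty\le2e^a .
\]
\end{lem*}

\begin{proof}
Put $u=a(\one_I-\epsilon)$ and
\[
G(z)=\exp\int_\TT\frac{e^{is}+z}{e^{is}-z}\,u(s)\,d\mm(s),\qquad |z|<1 .
\]
Since $\log|G|$ is the Poisson integral of $u$, the analytic function $G$
is bounded, and its boundary function $g$ satisfies $|g|=e^u$ a.e., see
[8]. We modify $g$ on a null set so that this holds everywhere. As $u$ has
mean zero, $G(0)=1$. Hence $q=1-g$ has spectrum in $\ZZ^+$. Finally,
$|g|\le e^a$ on $I$ and $|g|=e^{-a\epsilon}\le1$ elsewhere, so
$\|q\|_\infty\le2e^a$ and
$\|q\|_2^2=\|g\|_2^2-1\le\epsilon e^{2a}$.
\end{proof}

Fix a non-decreasing positive sequence $a_j\to\infty$ and numbers
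$0<\epsilon_j<1$, $j\ge1$, such that
\begin{equation}\label{param}
\sum\epsilon_j<\infty,\qquad \sum a_j\epsilon_j=\infty,\qquad
\epsilon_je^{Ca_j}\to0\ \text{ for every } C .
\end{equation}
For instance, one may take
\begin{equation}\label{example}
a_j=\sqrt{\log(j+2)},\qquad \epsilon_j=\frac1{(j+2)\,a_j^3}.
\end{equation}
Let $I_j$ be an arc of measure $\epsilon_j$, let $q_j$ be given by the
lemma for $a_j$ and $I_j$, and write $\delta_j=a_j\epsilon_j$.

\section{The Series}

\begin{proof}[Proof of theorems \ref{measure} and \ref{strong}]
\emph{Step 1: the construction.} We define integers $0=N_0<N_1<\cdots$ and
trigonometric polynomials $P_j$ with spectrum in $(N_{j-1},N_j]$. Suppose
this has been done for the indices below $j$, and set
\[
r_j=f-\sum_{i<j}P_i,\qquad h_j=r_j\one_{\{|r_j|\le a_j\}} .
\]
Choose a Fej\'er mean $Q$ of $q_j$, and then a Fej\'er mean $H$ of $h_j$,
so that
\[
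a_j\|Q-q_j\|_{2j}<\epsilon_j/2,\qquad
\|Q\|_\infty\|H-h_j\|_{2j}<\epsilon_j/2 .
\]
(The exponent $2j$ is for section 4; here $2$ would do.) Take an integer
$n_j>N_{j-1}+\deg H$ and put $P_j(t)=H(t)Q(n_jt)$. The spectrum of $Q$ is
positive, so that of $P_j$ lies in $(N_{j-1},N_j]$ for some $N_j>N_{j-1}$.
Since $t\mapsto n_jt$ preserves $\mm$,
\begin{equation}\label{block}
P_j(t)=h_j(t)\,q_j(n_jt)+\eta_j(t),\qquad \|\eta_j\|_{2j}<\epsilon_j ,
\end{equation}
and by the lemma and (\ref{param}),
\begin{equation}\label{small}
\|P_j\|_2\le a_je^{a_j}\sqrt{\epsilon_j}+\epsilon_j
\le e^{2a_j}\sqrt{\epsilon_j}\to0 .
\end{equation}
We define $c_k=\widehat{P_j}(k)$ for $N_{j-1}<k\le N_j$.

\smallskip
\emph{Step 2: $r_j\to0$ a.e.} The sum
$\sum_j\bigl(|\eta_j(t)|+\one_{I_j}(n_jt)\bigr)$ has integral at most
$2\sum\epsilon_j$, so it is finite a.e. Fix a point $t$ where it is finite.
For all large $j$ we have $n_jt\notin I_j$, hence
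$|1-q_j(n_jt)|=e^{-\delta_j}$. As $r_{j+1}=r_j-P_j$, (\ref{block}) gives
for these $j$
\begin{equation}\label{contract}
|r_{j+1}(t)|\le|\eta_j(t)|+
\begin{cases}
e^{-\delta_j}|r_j(t)| & \text{if } |r_j(t)|\le a_j,\\
|r_j(t)| & \text{otherwise.}
\end{cases}
\end{equation}
In particular the sequence $r_j(t)$ is bounded. Since $a_j\to\infty$, only
the first case occurs from some index on. So for every large $J$ and all
$j\ge J$,
\begin{equation}\label{iterate}
|r_{j+1}(t)|\le e^{-(\delta_J+\cdots+\delta_j)}|r_J(t)|
+\sum_{i\ge J}|\eta_i(t)| .
\end{equation}
Let $j\to\infty$, using $\sum\delta_j=\infty$, and then let $J\to\infty$.
We get $r_j(t)\to0$.

\smallskip
\emph{Step 3: the partial sums.} By Egorov's theorem there are compact sets
$K_n$, with $\mm(K_n)\to1$, on each of which $r_j\to0$ uniformly. Denote by
$S_N$ the $N$th partial sum of our series, and by $S_NP_j$ that of $P_j$.
For $N_{j-1}<N\le N_j$ we have $f-S_N=r_j-S_NP_j$. By Bessel's inequality
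and (\ref{small}),
\begin{equation}\label{final}
\|f-S_N\|_{L^2(K_n)}\le\sup_{K_n}|r_j|+\|P_j\|_2\to0\qquad(N\to\infty).
\end{equation}
This is theorem \ref{strong}, and theorem \ref{measure} follows by
Chebyshev's inequality.
\end{proof}

\section{Refinements}

\begin{thm}\label{refine}
In theorem \ref{strong} one can have convergence in $L^p(K_n)$ for all $n$
and all $p<\infty$, together with $\{c_k\}\in l_s$ for all $s>2$. One can
also have $\sum\omega(|c_k|)<\infty$, for any given function $\omega\ge0$
with $\omega(0)=0$ and $\omega(x)=o(x^2)$ as $x\to0$.
\end{thm}

\begin{proof}
It suffices to consider $p\ge2$. The lemma gives
\[
\|q_j\|_p^p\le\|q_j\|_\infty^{p-2}\|q_j\|_2^2\le(2e^{a_j})^p\epsilon_j .
\]
So, by (\ref{block}) and (\ref{param}), for $2j\ge p$,
\[
\|P_j\|_p\le2a_je^{a_j}\epsilon_j^{1/p}+\epsilon_j\to0 .
\]
In (\ref{final}) we now replace Bessel's inequality by M.~Riesz's theorem
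[9, chap.~VII]: for $1<p<\infty$, the Fourier partial sums satisfy
$\|S_NP\|_p\le C_p\|P\|_p$, with $C_p$ depending on $p$ only.

With the parameters (\ref{example}), the estimate (\ref{small}) reads
$\|P_j\|_2\le j^{-1/2+o(1)}$. Hence
$\sum_k|c_k|^s\le\sum_j\|P_j\|_2^s<\infty$ for every $s>2$.

Now let $\omega$ be given. After adding $x^2/\log(2+1/x)$ to it, we may
assume that $\sum\omega(|c_k|)<\infty$ implies all the $l_s$ conditions.
Split the indices $j$ into consecutive groups, the $l$th of which has
$M_l\ge e^{l^2}$ members. On this group put $a_j=l$ and
$\epsilon_j=1/(l^2M_l)$; then (\ref{param}) holds. By (\ref{small}), the
coefficients coming from the $l$th group have modulus at most
$e^{2l}/\sqrt{M_l}$, and their squared moduli add up to at most $e^{4l}$.
Take $M_l$ so large that $\omega(x)\le e^{-5l}x^2$ for
$0\le x\le e^{2l}/\sqrt{M_l}$. Then
$\sum_k\omega(|c_k|)\le\sum_le^{-l}$.
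\end{proof}

The condition on $\omega$ cannot be weakened to $O(x^2)$, since
$\{c_k\}\in l_2$ forces $f\in H^2$. Infinite values are reached by letting
the target move slowly.

\begin{thm}\label{infinite}
Theorem \ref{measure} holds for measurable
$f:\TT\to\RR\cup\{\pm\infty\}$. On the set where $f=\pm\infty$ one has
$\operatorname{Re}S_N\to\pm\infty$ and $\operatorname{Im}S_N\to0$ in
measure.
\end{thm}

\begin{proof}
Put $f_0=f$, $\sigma=0$ where $f$ is finite, and $f_0=0$, $\sigma=\pm1$
where $f=\pm\infty$. Let $b_j=(\sum_{i<j}\delta_i)^{1/2}$. Then
\[
b_j\to\infty,\qquad b_j^2\le a_j\sum_i\epsilon_i,\qquad
b_{j+1}-b_j=\frac{\delta_j}{b_j+b_{j+1}}=o(\delta_j).
\]
Carry out step 1 with $r_j=f_0+b_j\sigma-\sum_{i<j}P_i$. The right hand
side of (\ref{contract}) acquires the extra term $b_{j+1}-b_j$. Thus, for
almost every $t$, we have $|r_j(t)|\le C(t)+b_j=o(a_j)$, and again only the
first case occurs eventually. Fix $\gamma>0$. Since $\delta_j\to0$, for
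large $j$ we have $b_{j+1}-b_j\le\gamma(1-e^{-\delta_j})$, and so
\[
|r_{j+1}(t)|-\gamma\le e^{-\delta_j}\bigl(|r_j(t)|-\gamma\bigr)
+|\eta_j(t)| .
\]
Iterating as in (\ref{iterate}) gives $\limsup|r_j(t)|\le\gamma$. Hence
$r_j\to0$ a.e. Step 3 now shows that $f_0+b_j\sigma-S_N\to0$ in measure,
where $j=j(N)$ is determined by $N_{j-1}<N\le N_j$. As $b_j\to\infty$, the
theorem follows.
\end{proof}

\begin{Remarks}
\mbox{}
\begin{enumerate}
\item Apart from the truncation and the errors $\eta_j$, our series is the
formal expansion of
\[
f(t)-f(t)\prod_{j\ge1}\bigl(1-q_j(n_jt)\bigr).
\]
Every partial product is analytic and has geometric mean $1$, yet the
product tends to zero a.e. The reason is that all the growth takes place on
sets of summable measure.
\item The note [2] also states results on sparse spectra: nearly Hadamard
sets, perturbed squares, and sets containing long segments. These are
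separate theorems, proved in [3], and we do not treat them here.
\end{enumerate}
\end{Remarks}

\end{document}
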